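\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mb}{\mathbb}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem*{conv*}{Convention}

\title{On dg-Lie algebroids resolving linear foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Singh asked whether the universal $L_\infty$-algebroid of the singular foliation defined by a Lie subalgebra $\g\subseteq\mf{gl}(V)$ can always be taken to be a dg-Lie algebroid, and left the case of the symplectic Lie algebra open. We give closed formulas for a dg-Lie algebroid structure on the minimal resolution of the symplectic foliation, in every dimension. For arbitrary $\g$ we construct a universal dg-Lie algebroid of finite rank and of the least possible length. Both constructions extend to vector bundles.

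We then show that the answer changes if the resolution has to be minimal at the origin: it is positive for all $\g$ if and only if $\dim V\le 3$. It is negative for $\mf{su}(n)$ acting on $\mb C^n$ when $n\ge5$, and for every $k\geq 3$ there is a linear foliation whose $k$-ary bracket cannot be removed.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $V$ be a real vector space of finite dimension and let $\g\subseteq\mf{gl}(V)$ be a non-zero Lie subalgebra. The linear vector fields defined by $\g$ generate an involutive $C^\infty(V)$-module $\mc F_\g$, which we call a \emph{linear foliation}. A \emph{geometric resolution} of a singular foliation $\mc F$ is an exact sequence
\[
\cdots\xrightarrow{d_3}\Gamma(E_2)\xrightarrow{d_2}\Gamma(E_1)\xrightarrow{d_1}\Gamma(E_0)\xrightarrow{\rho}\mc F\longrightarrow0,
\]
where the $E_i$ are vector bundles of finite rank. Its \emph{length} is the largest $i$ with $E_i\ne0$, and it is \emph{minimal} at a point if all $d_i$ vanish there. Laurent-Gengoux, Lavau and Strobl \cite{LLS} proved that a geometric resolution carries an $L_\infty$-algebroid structure $(\ell_k)_{k\geq1}$ with $\ell_1=d$ and anchor $\rho$, unique up to homotopy. This is a \emph{universal $L_\infty$-algebroid} of $\mc F$. If $\ell_k=0$ for all $k\ge3$, we speak of a \emph{universal dg-Lie algebroid}.

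For $\g=\mf{gl}(V)$, a universal dg-Lie algebroid is given in \cite{LLS}. Starting from this example, Singh \cite{Singh} posed three problems:
\begin{itemize}
\item[1)] to construct the universal $L_\infty$-algebroid explicitly for other $\g$;
\item[2)] to extend the construction to leaves of positive dimension;
\item[3)] to decide whether the result can always be chosen to be a dg-Lie algebroid.
\end{itemize}
He solved all three, on minimal resolutions, for $\mf{sl}(V)$ and for the stabilizer of a subspace. For $\mf{sp}(V,\omega)$ he found the minimal resolution, a binary bracket and a ternary bracket. These give the whole structure when $\dim V\le6$, and a dg-Lie algebroid when $\dim V\le 4$. Problem 3) remained open for $\mf{sp}(V,\omega)$ with $\dim V\ge6$, and for general $\g$.

\subsection*{Main results}
We first complete the symplectic case.

\begin{mainthm}\label{A}
For every symplectic vector space $(V,\omega)$, the foliation $\mc F_{\mf{sp}(V,\omega)}$ has a universal dg-Lie algebroid which is minimal at the origin. It is given by formulas \eqref{eq:spd} and \eqref{eq:spb}.
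\end{mainthm}

Problem 3) can be read with or without the requirement of minimality. The next two theorems answer it in both readings.

\begin{mainthm}\label{B}
Every linear foliation $\mc F_\g$ has a universal dg-Lie algebroid in which $E_0$ is the action Lie algebroid $\g\ltimes V$. Its length is at most $\dim V-1$, and no geometric resolution of $\mc F_\g$ is shorter.
\end{mainthm}

\begin{mainthm}\label{C}
\leavevmode
\begin{itemize}
\item[i)] If $\dim V\le3$, every linear foliation on $V$ has a universal dg-Lie algebroid which is minimal at the origin. If $\dim V\ge4$, some linear foliation on $V$ has none, on any neighborhood of the origin.
\item[ii)] Let $\g=\mf{su}(n)$ act on $\mb C^n$, with $n\ge5$. In every universal $L_\infty$-algebroid of $\mc F_\g$ which is minimal at the origin, $\ell_3$ is non-zero at the origin.
\item[iii)] For every $k\ge3$ there is a linear foliation for which the same holds for $\ell_k$.
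\end{itemize}
\end{mainthm}

The proofs are arranged as follows.
\begin{itemize}
\item[-] Section \ref{sec:zero} contains the constructions on a vector space: Theorem \ref{A} (Proposition \ref{prop:sp}), Theorem \ref{B} (Proposition \ref{prop:general}) and the case $\dim V\le3$ (Proposition \ref{prop:three}).
\item[-] In section \ref{sec:bundle} we extend Theorems \ref{A} and \ref{B} to vector bundles (Proposition \ref{prop:bundle}), which addresses problem 2).
\item[-] Section \ref{sec:obs} contains the negative statements of Theorem \ref{C} (Propositions \ref{prop:four}, \ref{prop:su} and \ref{prop:arity}). One computation is deferred to appendix \ref{app}.
\end{itemize}

The homotopy theories of dg-Lie algebroids and $L_\infty$-algebroids are equivalent by work of Nuiten \cite{Nuiten}, but this does not provide models of finite rank. For general singular foliations, even the local existence of a Lie algebroid of finite rank inducing the foliation is an open problem; see \cite{DHKQ} for recent progress. The obstruction class of \cite{LLS}, given by $\ell_3$ on the isotropy Lie algebra, cannot be used for Theorem \ref{C}, since it vanishes for all linear foliations. Theorems \ref{B} and \ref{C} have counterparts for commutative dg-algebra resolutions. The proof of Theorem \ref{B} adapts Tate's adjunction of variables \cite{Tate} and the truncation in \cite[Section 2.1]{Avr98}, and obstructions on minimal resolutions were studied in that setting by Avramov \cite{Avr81}.

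\section{Zero-dimensional leaves}\label{sec:zero}
\begin{conv*}
We give $E_i$ degree $i$, so that $\ell_k$ has degree $k-2$. For a vector space $W$, we write $\Gamma(W)=C^\infty(V,W)$. The anchor of $\g\ltimes V$ is $\rho(g)(x)=-gx$. We let $S$ be the algebra of polynomials on $V$, and $F$ and $K$ the image and kernel of $\rho:S\otimes\g\to S\otimes V$. Other notation is local to each subsection.
\end{conv*}

Let $N\subseteq GL(V)$ be the normalizer of $\g$. A dg-Lie algebroid with $E_0=\g\ltimes V$ is \emph{$N$-equivariant} if the action of $N$ on $E_0$ extends to an action by automorphisms, such that the infinitesimal action of each $g\in\g$ is $[g,-]$.

We use two known facts.
\begin{itemize}
\item[(F1)] An exact sequence of finitely generated projective $S$-modules remains exact after tensoring with the smooth functions on an open subset of $V\times\mb R^m$. This follows from the flatness of smooth germs over analytic germs \cite{Mal} and a partition of unity; see also \cite[Proposition 2.3]{LLS}.
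\item[(F2)] Two universal $L_\infty$-algebroids of a foliation are related by $L_\infty$-morphisms over the identity in both directions, whose linear parts are inverse up to chain homotopy \cite[Corollary 2.9]{LLS}. This holds for free resolutions of any Lie--Rinehart algebra in characteristic zero \cite[Section 2]{LL}, and in particular with complex coefficients.
\end{itemize}

All our dg-Lie algebroids are semidirect products. The following lemma holds for smooth as well as for polynomial sections.

\begin{lem}\label{lem:semi}
Let a Lie algebroid $E_0$ be represented by derivations on a bundle of graded Lie algebras $E_+=\bigoplus_{i\ge1}E_i$. Let $d:E_{i+1}\to E_i$, $i\ge0$, be bundle maps with $d^2=0$ and $\rho d=0$, which commute with the action of $E_0$, where $E_0$ acts on $\ker\rho$ by its bracket. If
\begin{equation}\label{eq:der}
d[u,v]=[du,v]+(-1)^{|u|}[u,dv]
\end{equation}
holds in $E_0\ltimes E_+$ for all sections $u,v$ of $E_+$, then $E_0\ltimes E_+$ is a dg-Lie algebroid.
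\end{lem}
\begin{proof}
A semidirect product satisfies the Jacobi and Leibniz identities. When $u$ has degree $0$, equation \eqref{eq:der} says that $d$ commutes with the action of $u$.
\end{proof}

\subsection{Vector fields preserving a symplectic form}
Let $\g=\mf{sp}(V,\omega)$ and $n=\dim V$. As in \cite[Section 2.4]{Singh}, we start from two Koszul complexes joined by the action of vector fields on the symplectic structure. The new step is to find the minimal resolution inside this complex as a centralizer, so that it inherits a Lie bracket.

The centralizer is suggested by Riemann normal coordinates, if $\omega$ is viewed as a metric on a purely odd space. On even spaces, the Taylor coefficients of the inverse metric are used in a related way by Vasiliev \cite{Vas}.

\subsubsection{The projective resolution}
Put $\Lambda=\wedge(V^*\oplus V)$ and $\Lambda^{p,q}=\wedge^pV^*\otimes\wedge^qV$. We equip $\Lambda$ with the big bracket \cite{KS}. This is the even Poisson superbracket with $\{v,\alpha\}=\{\alpha,v\}=\alpha(v)$ for $v\in V$, $\alpha\in V^*$, and $\{V,V\}=\{V^*,V^*\}=0$. Identifying $v\alpha$ with $w\mapsto\alpha(w)v$, the bracket with $\Lambda^{1,1}$ becomes the natural action of $\mf{gl}(V)$.

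Choose a basis in which $\omega=\sum_je^{2j-1}e^{2j}$, and set $\pi=\sum_je_{2j}e_{2j-1}$. Then $h=\{\omega,\pi\}=\sum_ae^ae_a$ acts on $\Lambda^{p,q}$ by $p-q$. Hence $\mathsf e=\{\omega,-\}$ and $\mathsf f=\{\pi,-\}$ generate a finite-dimensional representation of $\mf{sl}_2$, and therefore:
\begin{itemize}
\item[a)] $\mathsf e$ is injective on $\Lambda^{p,q}$ if $p<q$;
\item[b)] $\mathsf e\mathsf f$ is injective on $\Lambda^{p,q}$ if $p>q$;
\item[c)] $\Lambda^{p,q}=(\Lambda^{p,q}\cap\ker\mathsf e)\oplus\mathsf f\Lambda^{p+1,q-1}$ if $p\ge q$.
\end{itemize}
For $i\ge1$ define
\[
H_i=\{P\in\wedge^{i+1}V^*\otimes\wedge^2V\mid\{\omega,P\}=0\}.
\]

Adjoin to $\Lambda$ an odd element $\tau$ whose brackets vanish, and let
\[
\mc L_i=\Gamma(\Lambda^{i+1,1}\oplus\tau\Lambda^{i+1,2}),\qquad i\ge-1.
\]
As $\tau^2=0$, the pointwise bracket makes $\mc L$ a graded Lie algebra. Let $\epsilon\in\Gamma(V)$ be the section $\epsilon(x)=x$, and put
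\[
\Theta=\epsilon+\tau\pi,\qquad\eta=\{\omega,\epsilon\}\in\Gamma(V^*),\qquad Z=\{\omega,\Theta\}=\eta+\tau h .
\]
We have $\{\Theta,\Theta\}=0$, and hence $\{Z,\Theta\}=0$. Thus $D=\{\Theta,-\}$ is a differential on $\mc L$. For $\xi+\tau P\in\mc L_i$,
\begin{align}
D(\xi+\tau P)&=\{\epsilon,\xi\}+\tau\big(\{\pi,\xi\}-\{\epsilon,P\}\big),\label{eq:D}\\
\{Z,\xi+\tau P\}&=\{\eta,\xi\}+\tau\big(i\xi-\{\eta,P\}\big).\label{eq:Z}
\end{align}
The operator $\{\epsilon,-\}$ is the Koszul differential on $\Gamma(\wedge V^*)$. So $(\mc L,D)$ is an extension of two Koszul complexes, and it is exact in all degrees $i\ge0$.

\begin{lem}\label{lem:cent}
For $i\geq0$ let $\mc C_i=\{u\in\mc L_i\mid\{\omega,u\}=\{Z,u\}=0\}$.
\begin{itemize}
\item[i)] $\{\mc C_i,\mc C_j\}\subseteq\mc C_{i+j}$ and $D\mc C_{i+1}\subseteq\mc C_i$.
\item[ii)] $\mc C_0$ is the kernel of $\rho$ on $\Gamma(\g)$, and $D\mc C_0=0$.
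\item[iii)] For $i\ge1$, the map $P\mapsto u_P=\frac1i\{\eta,P\}+\tau P$ is an isomorphism $\Gamma(H_i)\to\mc C_i$.
\end{itemize}
\end{lem}
\begin{proof}
i) A centralizer is a subalgebra. Moreover $\{\omega,Du\}=\{Z,u\}+D\{\omega,u\}$ and $\{Z,Du\}=-D\{Z,u\}$.

ii) By a), $\omega$ commutes with $\xi+\tau P\in\mc L_0$ if and only if $P=0$ and $\xi\in\Gamma(\g)$. In that case $\{\pi,\xi\}=0$, so $D\xi=\{\epsilon,\xi\}=\rho(\xi)$ and $\{Z,\xi\}=\mathsf e\,\rho(\xi)$. Finally, $\mathsf e$ is injective on $V$.

iii) By \eqref{eq:Z}, every element of $\mc C_i$ is of the form $u_P$ with $P\in\Gamma(H_i)$. Conversely, for such $P$ the element $\{\eta,P\}$ commutes with $\omega$ and $\eta$, because $\{\omega,\eta\}=\{\eta,\eta\}=0$. Hence $u_P\in\mc C_i$.
\end{proof}

Transporting $D$ along these isomorphisms gives, for $P\in\Gamma(H_i)$,
\begin{equation}\label{eq:spd}
dP=\begin{cases}\{\epsilon,\{\eta,P\}\}&\text{if }i=1,\\[2pt]
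\frac1i\{\pi,\{\eta,P\}\}-\{\epsilon,P\}&\text{if }i\ge2.\end{cases}
\end{equation}

\begin{prop}\label{prop:spres}
The sequence
\[
0\to\Gamma(H_{n-1})\xrightarrow{d}\cdots\xrightarrow{d}\Gamma(H_1)\xrightarrow{d}\Gamma(\g)\xrightarrow{\rho}\mc F_\g\to0
\]
is a geometric resolution, minimal at the origin.
\end{prop}
\begin{proof}
Minimality holds because $\epsilon$ and $\eta$ vanish at the origin. Let $u\in\mc C_i$, $i\ge0$, satisfy $Du=0$. Then $u=Dv$ for some $v=\xi+\tau P\in\mc L_{i+1}$. By c) and \eqref{eq:D}, we can subtract from $v$ an element $D\zeta$ with $\zeta\in\Gamma(\Lambda^{i+3,1})$ to arrange that $P\in\Gamma(H_{i+1})$. Then $w=v-u_P$ lies in $\Gamma(\Lambda^{i+2,1})$, and $Dw=u-Du_P$ lies in $\mc C_i$. The $\tau$-component of $\{\omega,Dw\}=0$ reads $\mathsf e\mathsf fw=0$. By b), $w=0$, so $u=Du_P$.
\end{proof}

\begin{rmk}
By c), $H_i$ is the cokernel of $\mathsf f:\Lambda^{i+2,1}\to\Lambda^{i+1,2}$. Under $\wedge^2V\cong\wedge^2V^*$ this is the space $C_{i+2}$ of \cite[Section 2.4]{Singh}, so Proposition \ref{prop:spres} is another description of the resolution found there.
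\end{rmk}

\subsubsection{The $L_\infty$-algebroid structure}
\begin{prop}\label{prop:sp}
The resolution of Proposition \ref{prop:spres} is an $N$-equivariant dg-Lie algebroid, where $\g\ltimes V$ acts on $\Gamma(H_i)$ in the natural way and
\begin{equation}\label{eq:spb}
[P,P']=\frac1j\{P,\{\eta,P'\}\}+\frac{(-1)^i}{i}\{\{\eta,P\},P'\}
\end{equation}
for $P\in\Gamma(H_i)$ and $P'\in\Gamma(H_j)$.
\end{prop}
\begin{proof}
The right-hand side of \eqref{eq:spb} is the $\tau$-component of $\{u_P,u_{P'}\}$. By Lemma \ref{lem:cent}, $u_{[P,P']}=\{u_P,u_{P'}\}$, so \eqref{eq:spb} is a graded Lie bracket.

An element of $N$ multiplies $\omega$ by a scalar $c$ and $\pi$ by $c^{-1}$. Let it multiply $\tau$ by $c$. Then it fixes $\Theta$ and rescales $Z$, so it acts on $\mc C$, preserving $D$ and the bracket. In particular, $\g$ acts by derivations which commute with $d$.

A section $k$ of $\g\ltimes V$ acts on $v\in\mc C_i$ by $\{k,v\}$ plus the derivative of $v$ along $\rho(k)$. For $k\in\mc C_0$ the second term vanishes. Hence \eqref{eq:der} is the statement that $D$ is a derivation of the pointwise bracket, and Lemma \ref{lem:semi} applies.
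\end{proof}

\subsection{Arbitrary linear foliations}
Let $\g$ be arbitrary, and let $p$ be the projective dimension of the $S$-module $F$. Since $F$ is a submodule of a free module, Hilbert's syzygy theorem gives $p\le\dim V-1$.

\begin{prop}\label{prop:general}
The foliation $\mc F_\g$ has an $N$-equivariant universal dg-Lie algebroid of length $p$. Every geometric resolution of $\mc F_\g$ has length at least $p$.
\end{prop}
\begin{proof}
We construct finite-dimensional representations $W_1,W_2,\dots$ of $N$, with $W_i$ in degree $i$, and an $N$-equivariant differential on
\[
\mc T=(S\otimes\g)\ltimes\mc T_+,\qquad\mc T_+=S\otimes\mb L(W_1\oplus W_2\oplus\cdots).
\]
Here $\mb L$ denotes the free graded Lie algebra, and $\g$ acts through $\g\subseteq\mathrm{Lie}(N)$. Each $\mc T_i$ is free of finite rank and depends only on $W_1,\dots,W_i$.

Suppose that $W_1,\dots,W_{i-1}$ and the differential on them have been constructed. Let $Z_{i-1}\subseteq\mc T_{i-1}$ be the module of cycles, where $Z_0=K$. It is finitely generated and $N$-stable. Its elements of polynomial degree at most $m$ form a finite-dimensional representation of $N$, because $N$ acts linearly on $V$. Take the least $m\geq0$ for which they generate $Z_{i-1}$, let $W_i$ be a copy of this representation, and let $d:W_i\to Z_{i-1}$ be the inclusion.

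Since $\rho(K)=0$, the bracket of $K\ltimes\mc T_+$ is $S$-bilinear. By freeness, $d$ therefore extends uniquely to an $S$-linear derivation from $S\otimes\mb L(W_1\oplus\dots\oplus W_i)$ to its semidirect product with $K$. By uniqueness the extension commutes with $N$, hence with $\g$. As in Lemma \ref{lem:semi}, it remains a derivation when extended by zero to $S\otimes\g$. Then $d^2$ is a derivation which vanishes on generators, so $d^2=0$. This completes the inductive step, and $\mc T$ is a resolution of $F$.

The submodule $\mc I=d\mc T_{p+1}\oplus\bigoplus_{i>p}\mc T_i$ is an $N$-stable dg-ideal. The quotient $\mc T/\mc I$ is still a resolution of $F$. If $p\ge1$, its top term is isomorphic to $Z_{p-1}$, which is projective. If $p=0$, then $K$ is a direct summand of $S\otimes\g$ whose elements vanish at the origin, so $K=0$ and $\mc T/\mc I=S\otimes\g$. By (F1), extending scalars to $C^\infty(V)$ gives the required dg-Lie algebroid.

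The minimal graded free resolution of $F$ gives, by (F1), a geometric resolution whose fiber at the origin has non-zero homology in degree $p$. This homology does not depend on the resolution, which proves the last statement.
\end{proof}

\subsection{Linear foliations in dimension at most three}
In this subsection, the degree of an element of $K$ is its polynomial degree, so $K_0=0$. As the kernel of a map of free modules, $K$ is reflexive, and has projective dimension at most $1$ when $\dim V=3$. It is free if its rank is at most one, or if the matrix of $\rho$ involves at most two variables. Let
\[
W=\{v\in V\mid V^*\otimes v\subseteq\g\}.
\]
This subspace is $\g$-invariant, since $[g,\alpha\otimes v]=g\alpha\otimes v+\alpha\otimes gv$.

\begin{lem}\label{lem:deg}
If $\dim V=3$ and $W=0$, then $K$ is free or generated in degrees at most $2$.
\end{lem}
\begin{proof}
We may complexify. Let $\mf p$ be $\mf{gl}_3$ or the stabilizer of a line. The corresponding module $K_{\mf p}$ consists of Koszul relations, row by row, and is generated in degree $1$. If $\g$ is a hyperplane in $\mf p$, then $K$ is the kernel of a map $K_{\mf p}\to S$ which sends these generators to linear forms. Relations among linear forms are generated by constant and Koszul relations, so $K$ is generated in degrees at most $2$. We now distinguish three cases, using coordinates $x,y,z$.

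\emph{The action is irreducible.} Then $\g$ is $\mf{so}_3$, $\mf{so}_3\oplus\mb C$ or $\mf{sl}_3$. In the first two cases $K$ has rank one. The third is a hyperplane in $\mf{gl}_3$.

\emph{There is an invariant line, but no invariant plane.} The action on the quotient by the line is irreducible, so $\g$ has a Levi factor $\mf{sl}_2$, which we may take to act on $x,y$. As a representation of $\mf{sl}_2$, the stabilizer of the line is $\mf p=\mf{sl}_2\oplus\mf n\oplus\mf t$, where $\mf n=\langle x\partial_z,y\partial_z\rangle$ and $\mf t$ is trivial of dimension two. As no plane is invariant, $\g=\mf{sl}_2\oplus\mf n\oplus\mf t'$ with $\mf t'\subseteq\mf t$. If $\mf t'=0$, the matrix of $\rho$ involves only $x$ and $y$. Otherwise $\g$ has codimension at most one in $\mf p$.

\emph{The plane $z=0$ is invariant.} The $\partial_z$-component of $\rho(g)$ is $\chi(g)z$ for a linear form $\chi$, so $K\subseteq S\otimes\ker\chi$. Thus $K$ is the kernel of a matrix of linear forms, which column operations bring to the shape
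\[
\begin{pmatrix}m_1&\cdots&m_c&m_{c+1}&\cdots&m_r\\ l_1&\cdots&l_c&0&\cdots&0\end{pmatrix},
\]
with $l_1,\dots,l_c$ independent and $m_{c+1},\dots,m_r$ independent. The kernel of the second row is generated by the basis vectors $e_j$ with $j>c$ and by $l_ie_j-l_je_i$ with $i<j\le c$. The first row sends these to $m_j$ and $q_{ij}=l_im_j-l_jm_i$.

Suppose $r=c$, so that $r\le3$. Either all $q_{ij}$ vanish and $K$ is generated in degree $1$, or $K$ has rank at most one.

Suppose $r>c$. It suffices to show that the relations among the $q_{ij}$ in the polynomial ring $S/(m_{c+1},\dots,m_r)$ are generated by constant and linear ones. For quadrics in at most two variables, this fails only if their span has a basis of two coprime quadrics. That would force $c=3$ and $r=4$, and we could arrange $l_3=m_4$. But then $q_{13}=l_1m_3$ and $q_{23}=l_2m_3$ in the quotient. These are either both zero, or independent with a common factor, and in both cases no such basis exists.
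\end{proof}

\begin{prop}\label{prop:three}
If $\dim V\le3$, then $\mc F_\g$ has a universal dg-Lie algebroid which is minimal at the origin.
\end{prop}
\begin{proof}
Let $0\to P'\to P\xrightarrow{d}K\to0$ be the minimal graded free resolution. It suffices to lift the action of $\g$ on $K$ to a representation on $P$ satisfying the Leibniz rule. Indeed, place $P$ and $P'$ in homological degrees $1$ and $2$, and set
\[
[u,v]=du\cdot v+dv\cdot u\in P'\qquad(u,v\in P).
\]
This lies in $P'$ because $[du,dv]+[dv,du]=0$. It is equivariant, and the Jacobi identity on $P\oplus P'$ holds for degree reasons. Equation \eqref{eq:der} holds on $P\times P$ by definition. On $P\times P'$ it is the same formula with $v\in\ker d$. So Lemma \ref{lem:semi} and (F1) apply.

If $K$ is free there is nothing to lift, so let $\dim V=3$. Lift each $g\in\g$ to a degree-preserving operator on $P$ satisfying the Leibniz rule, linearly in $g$. The curvature of this lift is $S$-linear, preserves degrees and takes values in $P'$. So it vanishes if $P'$ is zero in the degrees of the generators of $P$. By minimality $P'_1=0$, and $P'_2$ is the kernel of $V^*\otimes K_1\to S_2\otimes\g$. Since $K_1\subseteq\wedge^2V^*\otimes V$, we get
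\[
P'_2\subseteq(\wedge^3V^*\otimes V)\cap(V^*\otimes V^*\otimes\g)=\wedge^3V^*\otimes W.
\]
With Lemma \ref{lem:deg}, this settles the case $W=0$. If $\dim W\ge2$, then $K$ consists of the Koszul relations in $S\otimes V^*\otimes W$, and is generated in degree $1$.

There remains the case $W=\mb R\partial_z$. Then $\g=\g'\oplus(V^*\otimes W)$, where $\g'\subseteq\mf{gl}_2$ involves only $x,y$. The module $K'$ of relations of $\g'$ is free on generators independent of $z$, and
\[
P=K'\oplus(S\otimes\wedge^2V^*\otimes W),\qquad P'\cong S\otimes\wedge^3V^*\otimes W.
\]
Grade these modules by the weight of $z\partial_z$. The generators of $K'$ have weight $0$, and $P'$ has weights $\ge0$. Use the natural actions of $\g$ on the second summand of $P$ and of $\g'\oplus\mb Rz\partial_z$ on $K'$. On $K'$, choose lifts of weight $-1$ for $x\partial_z$ and $y\partial_z$. The only components of the curvature that do not vanish by construction send generators of $K'$ to elements of $P'$ of negative weight. They are therefore zero as well.
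\end{proof}

\section{Higher-dimensional leaves}\label{sec:bundle}
Let $\mathrm{pr}:\mc V\to L$ be a vector bundle over a connected manifold. The linear vector fields on $\mc V$ are the sections of a transitive Lie algebroid $\mf{gl}(\mc V)$ over $L$. A transitive Lie subalgebroid $B\subseteq\mf{gl}(\mc V)$ generates a singular foliation $\mc F_B$ on $\mc V$ which has the zero section as a leaf. All foliations of \cite[Section 3]{Singh} arise in this way. Let $\g_L\subseteq\End(\mc V)$ be the kernel of the anchor of $B$, and let $\g\subseteq\mf{gl}(V)$ be one of its fibers.

\begin{prop}\label{prop:bundle}
An $N$-equivariant universal dg-Lie algebroid $E$ of $\mc F_\g$ induces a universal dg-Lie algebroid $\widetilde E$ of $\mc F_B$, with $\widetilde E_0=\mathrm{pr}^*B$ and with the same ranks as $E$ in positive degrees. If $E$ is minimal at the origin, then $\widetilde E$ is minimal along $L$.

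In particular, $\mc F_B$ always has a universal dg-Lie algebroid of length less than the rank of $\mc V$. For the linear vector fields preserving a fiberwise symplectic form, it has one which is minimal along $L$.
\end{prop}
\begin{proof}
The flows of sections of $B$ are local automorphisms of $\mc V$ which preserve $\g_L$. As $B$ is transitive, the isomorphisms $V\to\mc V_l$ taking $\g$ to $(\g_L)_l$ form a principal $N$-bundle $\mc P\to L$. For $i\ge1$, let $\widetilde E_i=(\mc P\times E_i)/N$, a vector bundle over $\mc V=(\mc P\times V)/N$. The differentials and the brackets of $E_+$ are equivariant bundle maps, so they descend. The map $d_1$ takes values in $\mathrm{pr}^*\g_L\subseteq\mathrm{pr}^*B$.

The flows above act on $\mc P$, and hence on $\widetilde E$, preserving these maps. In a local trivialization of $\mc P$, a section of $B$ is the sum of a vector field on $L$ and a function with values in $\mathrm{Lie}(N)$, and it acts as such. We obtain a representation of the action Lie algebroid $\mathrm{pr}^*B$ on $\widetilde E_+$, by derivations commuting with $d$. Its restriction to $\mathrm{pr}^*\g_L$ is fiberwise the bracket of $E$. So \eqref{eq:der} holds, and Lemma \ref{lem:semi} applies.

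The kernel of the anchor of $\mathrm{pr}^*B$ lies in $\mathrm{pr}^*\g_L$, as one sees by projecting to $TL$. Exactness is local on $L$, so it remains to see that the complex $E\to TV$ stays exact on sections when pulled back to $V\times\mb R^m$. This complex is chain homotopy equivalent to one obtained from a polynomial resolution of $F$, for which the claim is (F1).

The last two assertions follow from Propositions \ref{prop:general} and \ref{prop:sp}.
\end{proof}

\section{Obstructions in the singular point}\label{sec:obs}
The anchor of a linear foliation vanishes at the origin. Hence brackets and $L_\infty$-morphisms restrict to the fibers there. For a minimal resolution, the fiber is the \emph{isotropy $L_\infty$-algebra} of \cite{LLS}. All arguments in this section are local near the origin.

In sections \ref{sec:su} and \ref{sec:arity} we describe an $L_\infty$-algebroid by its homological vector field \cite{Vor}. This is a derivation $Q$ of degree $1$, with $Q^2=0$, of the graded commutative algebra generated by functions on $V$ and by linear coordinates of degree $i+1$ on $E_i$. Its action on functions encodes $\rho$. Its action on the fiber coordinates encodes the brackets, with $\ell_k$ given by the terms of order $k$ in these coordinates.

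\subsection{A foliation in dimension four}
Let $\dim V\ge4$, and let $p,q,s,t$ be part of a system of linear coordinates. Let $\g$ be the Lie algebra spanned by the vector fields
\[
e=p\partial_q,\quad f=q\partial_p,\quad h=p\partial_p-q\partial_q,\quad a=s\partial_p,\quad b=t\partial_p,\quad a'=s\partial_q,\quad b'=t\partial_q.
\]

\begin{prop}\label{prop:four}
There is no universal dg-Lie algebroid of $\mc F_\g$ in which both $d_1$ and $d_2$ vanish at the origin.
\end{prop}
In Theorem \ref{B} the map $d_1$ vanishes at the origin, so that theorem is also sharp in this respect.
\begin{proof}
Suppose that $E$ is one. We work with germs at the origin, and let $\m$ be the maximal ideal. Since $\ker\rho\subseteq\m\Gamma(E_0)$, lifts of the seven generators form a frame of $E_0$. We denote them by the same letters. Their brackets are those of $\g$ modulo $\ker\rho$.

Write $k_e$ and $k_f$ for the coefficients of $e$ and $f$ in a section $k$. If $\rho(k)=0$, then $q^2k_f=-p^2k_e$ on $s=t=0$. Hence
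\begin{equation}\label{eq:lin}
\text{the linear part of $k_f$ is a combination of $s$ and $t$.}
\end{equation}
For $w\in\Gamma(E_1)$ put $\lambda(w)=\partial_s(dw)_f(0)$. This depends only on $w(0)$, so there is a linear form $\mu$ on $\m\Gamma(E_1)$ with $\mu(\zeta w)=\partial_t\zeta(0)\,\lambda(w)$ for $\zeta\in\m$. The brackets of $a$ and $b$ with elements of $\g$ have no $f$-component. Together with \eqref{eq:lin}, this shows that $[a,dw]_f$ and $[b,dw]_f$ lie in $\m^2$. Thus
\begin{equation}\label{eq:lam}
\lambda([a,w])=\lambda([b,w])=0\qquad\text{for all }w\in\Gamma(E_1).
\end{equation}

The section $q^2e-p^2f+pq\,h$ has anchor zero, so it equals $du$ for some $u\in\Gamma(E_1)$. For every section $g$ of $E_0$ we have $[g,du]\in\m^2\Gamma(E_0)$, so $\lambda([g,u])=0$. As $[a,b]\in\m\Gamma(E_0)$, it follows that
\[
\mu([[a,b],u])=0.
\]
Next,
\[
d[a,u]\equiv-2p\,(sf-qa)+q\,(sh-pa+qa')\mod\m^2\ker\rho,
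\]
and both expressions in parentheses lie in $\ker\rho$. Since $\ker d_1\subseteq\m\Gamma(E_1)$, we can write $[a,u]=\sum_\zeta\zeta w_\zeta$, where $\zeta$ runs over the coordinates. Comparing the coefficients of $ps$ in $(d[a,u])_f$ and using \eqref{eq:lin} gives $\lambda(w_p)=-2$. In the same way, $[b,u]=\sum_\zeta\zeta w'_\zeta$. By \eqref{eq:lam},
\[
\mu([b,[a,u]])=\mu\Big(tw_p+\sum\zeta[b,w_\zeta]\Big)=-2,\qquad
\mu([a,[b,u]])=\mu\Big(sw'_p+\sum\zeta[a,w'_\zeta]\Big)=0.
\]
This contradicts the Jacobi identity for $a,b,u$.
\end{proof}

\subsection{The special unitary Lie algebra}\label{sec:su}
Let $\g=\mf{su}(n)$ and $V=\mb C^n$, with $n\ge5$. We use complex coefficients and sum over repeated indices. With $x^i=z^i$ and $y^i=\bar z^i$, the module $\mc F_\g\otimes\mb C$ is generated by the vector fields
\begin{equation}\label{eq:sugen}
c^i_j\,(x^j\partial_{x^i}-y^i\partial_{y^j}),\qquad\Tr c=0.
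\end{equation}
We construct a non-minimal universal $L_\infty$-algebroid, whose Maurer--Cartan equation at the origin is a complex Monge--Amp\`ere equation in odd variables. The normalization of the potential below is the odd analogue of Bochner's normal form \cite{Boc}.

\subsubsection{An $L_\infty$-algebroid structure}
Let $a_1,\dots,a_n,b_1,\dots,b_n$ be odd variables of degree $-1$. Let $\Omega^{p,q}$ be the span of the monomials $a_Ib_J$ with $|I|=p$ and $|J|=q$. Call a monomial \emph{mixed} if $p,q\ge1$, and write $\equiv$ for equality of the coefficients of all mixed monomials. Put $\iota_x=x^i\partial_{a_i}$ and $\iota_y=y^i\partial_{b_i}$.

Start with the free graded commutative algebra on the coefficients of
\[
X^i(a)=x^i+c^i_ja_j+\cdots,\qquad Y^i(b)=y^i+\cdots,\qquad\phi=\sum_{I,J\ne\emptyset}\phi_{IJ}\,a_Ib_J,
\]
graded so that $X^i,Y^i$ have degree $0$ and $\phi$ has degree $-2$. Put $\Phi=a_ib_i+\phi$. Define a derivation $Q$ of this algebra by
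\[
\nabla X^i=\nabla Y^i=0,\qquad\nabla\Phi\equiv0,\qquad\text{where }\nabla=Q+X^i\partial_{a_i}+Y^i\partial_{b_i}.
\]
The derivation $\nabla^2$ kills $a_i$ and $b_i$, so it equals $Q^2$. Since $\nabla$ preserves the expressions of the form $f(a)+g(b)$, we get $Q^2=0$.

\emph{First reduction.} Divide by the ideal generated by $\phi_{IJ}$ and $Q\phi_{IJ}$, for $|I|=1$ or $|J|=1$. Then $\phi$ has only components $\phi^{p,q}$ with $p,q\ge2$, and the remaining relations are
\begin{equation}\label{eq:gauge}
Y^j_{(1)}=-c^i_jb_i,\qquad X^i_{(p)}b_i=-\iota_y\phi^{p,2},\qquad Y^i_{(q)}a_i=\iota_x\phi^{2,q}\qquad(p,q\ge2).
\end{equation}
Subscripts in parentheses denote the order in the odd variables. The quotient is therefore free on $x,y,c$ and the remaining coefficients of $\phi$.

\emph{The determinant.} For any $\psi$ let $M(\psi)_{ij}=\partial_{b_j}\partial_{a_i}\psi$ and $\Delta\psi=\Tr M(\psi)$. The matrix $G=M(\Phi)=1+M(\phi)$ has even entries. Set
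\[
\lambda(\phi)=\log\det G=\Delta\phi-\tfrac12\Tr M(\phi)^2+\tfrac13\Tr M(\phi)^3-\cdots.
\]
This sum is finite and contains only mixed monomials. Let $\mathsf A_{il}=\partial_{a_i}X^l$ and $\mathsf B_{jl}=\partial_{b_j}Y^l$. Expanding $\partial_{b_j}\partial_{a_i}\nabla\Phi=0$ gives $\nabla G=\mathsf AG+G\mathsf B^T$. Expanding $\partial_{a_i}\nabla X^i=0$ gives $\nabla\Tr\mathsf A=\Tr\mathsf A^2$, which vanishes because $\mathsf A$ has odd entries. Thus
\begin{equation}\label{eq:det}
\nabla\lambda(\phi)=\Tr\mathsf A+\Tr\mathsf B\equiv0,\qquad\nabla\Tr\mathsf A=0.
\end{equation}
Adjoin the coefficients of $R=\sum_{I,J\ne\emptyset}R_{IJ}\,a_Ib_J$, of total degree $-1$, and define $QR$ by
\[
\nabla R\equiv\lambda(\phi).
\]
By \eqref{eq:det}, we still have $Q^2=0$.

\emph{Second reduction.} We have $\nabla R-\lambda(\phi)=f(a)+g(b)$, with $f=(\iota_yR)|_{b=0}$ and $g=(\iota_xR)|_{a=0}$. Applying $\nabla$ shows that
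\[
\chi:=\nabla f+\Tr\mathsf A=-\nabla g-\Tr\mathsf B
\]
is independent of both $a$ and $b$. So it equals its constant term $\iota_x\iota_yR^{1,1}-\Tr c$, and $Q\chi=\nabla\chi=0$. Dividing by $\chi$ eliminates the generator $\Tr c$. After extending scalars to $C^\infty(V,\mb C)$, we obtain an $L_\infty$-algebroid $E$.

\begin{lem}
$E$ is a universal $L_\infty$-algebroid of $\mc F_\g\otimes\mb C$.
\end{lem}
\begin{proof}
By (F1), we may use polynomial coefficients. We have $Qx^i=c^i_jx^j$ and $Qy^j=-c^i_jy^i$, so the anchor is given by the formula in \eqref{eq:sugen}.

Consider first the complex obtained before adjoining $R$. Identify $c$ with $c^i_ja_jb_i\in\Omega^{1,1}$. The kernel of the anchor is $Z_x\otimes_{\mb C}Z_y$, where $Z_x$ is the kernel of $\iota_x$ on $\mb C[x]\otimes\Omega^{1,0}$, and similarly for $Z_y$. The part of positive degree is $\Omega^{\ge2,\ge2}$. Up to signs, its differential is the truncation of $\iota_x+\iota_y$, and $d_1=\iota_x\iota_y$ by \eqref{eq:gauge}. This is the tensor product of the Koszul resolutions of $Z_x$ and $Z_y$. So this complex resolves the image of its anchor.

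The $R$-directions add a subcomplex $\Omega^{\ge1,\ge1}$. It is the tensor product of the Koszul resolutions of the ideals $(x)$ and $(y)$, with augmentation $\iota_x\iota_y$. Hence $E$ is exact in positive degrees. The sections of $E_0$ are the pairs $(c,r)$ with values in $\mf{gl}_n\oplus\Omega^{1,1}$ on which $\chi$ vanishes. If such a pair has anchor zero, we can subtract a boundary to make $c=0$. Then $\iota_x\iota_yr=0$, so $r$ is a boundary too.

Finally, the component of $d_1$ from $\phi^{2,2}$ to $R^{1,1}$ is $\pm\Delta$. This map is onto: with $\nu_i=a_ib_i$ (no sum) and $i,j,l$ distinct, $\Delta(a_ib_j\nu_l)=a_ib_j$ and $\Delta(\nu_i\nu_j+\nu_i\nu_l-\nu_j\nu_l)=2\nu_i$. So modulo boundaries every section of $E_0$ has $r=0$, and then $\Tr c=0$. The image of the anchor is therefore generated by \eqref{eq:sugen}.
\end{proof}

\subsubsection{The ternary bracket}
Let $T$ be the graded commutative algebra on $t_1,t_2,t_3$, of degrees $n-3$, $2$, $2$, with relations $t_j^2=0$ and zero differential. Let $\overline T=T/(t_1t_2t_3)$. A \emph{$T$-point} of an $L_\infty$-algebroid is a morphism of dg-algebras from the functions on its fiber at the origin to $T$. In other words, it is a Maurer--Cartan element of that fiber with coefficients in $T$. We define $\overline T$-points in the same way.

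Since $T$ is zero in degree $1$, a point of $E$ has $c=0$, and then $X=Y=0$ by \eqref{eq:gauge}. So the points of $E$ are the pairs $(\phi,R)$ with $\lambda(\phi)=0$. The following lemma is proved in appendix \ref{app}.

\begin{lem}\label{lem:MA}
The equation $\lambda(\phi)=0$ has a solution of degree $-2$ in $\overline T\otimes\Omega^{\ge2,\ge2}$ whose part linear in the $t_j$ is not the linear part of any solution of degree $-2$ in $T\otimes\Omega^{\ge2,\ge2}$.
\end{lem}

\begin{prop}\label{prop:su}
In every universal $L_\infty$-algebroid $E'$ of $\mc F_{\mf{su}(n)}$, $n\geq5$, which is minimal at the origin, $\ell_3$ is non-zero at the origin.
\end{prop}
\begin{proof}
Suppose that $\ell_3$ vanishes at the origin. By (F2) there are morphisms $E\to E'\otimes\mb C\to E$. The first sends the $\overline T$-point $(\phi,0)$ of Lemma \ref{lem:MA} to a $\overline T$-point of $E'\otimes\mb C$, with linear part $u=\sum_jt_ju_j$. As $\ell_1=0$ at the origin, the Maurer--Cartan equation gives $\ell_2(u_i,u_j)=0$ for $i\ne j$. Since also $\ell_3(u_1,u_2,u_3)=0$, the element $u$ is itself a $T$-point.

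The second morphism sends $u$ to a $T$-point of $E$. Its linear part differs from that of $(\phi,0)$ by a boundary in the fiber of $E$ at the origin. Such boundaries have no $\phi$-component, because $Q\phi$ has no linear term at $x=y=0$. This contradicts Lemma \ref{lem:MA}.
\end{proof}

We do not decide the cases $n=3$ and $n=4$.

\subsection{Brackets of arbitrary arity}\label{sec:arity}
Fix $k\ge3$. We construct a module with $k-1$ commuting endomorphisms, whose lifts to the minimal resolution commute only up to higher homotopies. We then realize it as the module of relations of a linear foliation.

\subsubsection{The projective resolution}
Let $U=\mb R^k$ and $R=\mb R[z_1,\dots,z_k]$. Let $(P,\partial)$ and $(P',\partial')$ be the Koszul complexes of $z_1,\dots,z_k$ and of $z_1^2,\dots,z_k^2$, with bases $e_I$ and $e'_I$. The maps
\[
\psi_j:P_j\to P'_j,\qquad e_I\mapsto\Big(\prod_{i\notin I}z_i\Big)e'_I
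\]
form a chain map. Only $\psi_k$ is non-zero at the origin. With $\deg e_I=k+|I|$ and $\deg e'_I=2|I|$, all these maps preserve degrees. The graded module
\[
J=P_2\oplus\dots\oplus P_k\oplus\ker(\partial':P'_1\to P'_0)
\]
is reflexive. Define endomorphisms $a_2,\dots,a_k$ of $J$ as follows: $a_j$ vanishes on all summands except $P_j$, on which it is $\partial'\psi_2$ for $j=2$ and $\partial$ for $j\ge3$. All products $a_ia_j$ are zero.

Let $M=\Hom_R(J,R)$. For large $m>0$, the truncation $M_{\ge m}$ is generated by $M_m$ with linear relations \cite{EG}. Let $\mf b=M_m^*$, and let $W$ be the dual of $\ker(U^*\otimes M_m\to M_{m+1})$. Since $M/M_{\ge m}$ has finite length and $k\ge2$, we have $\Hom_R(M_{\ge m},R)=\Hom_R(M,R)=J$. Dualizing the presentation therefore gives an exact sequence
\[
0\to J\to R\otimes\mf b\xrightarrow{\sigma}R\otimes W,
\]
where $\sigma$ is a matrix of linear forms. For degree reasons, the elements of $J$ vanish at the origin as elements of $R\otimes\mf b$. So $\sigma$ embeds $\mf b$ in $\Hom(U,W)$. By functoriality the $a_j$ act on $\mf b$ and $W$, compatibly with this sequence and with zero products.

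Let $V=U\oplus W\oplus\mb R^{k-1}$, with coordinates $t_2,\dots,t_k$ on the last summand. Let $A_j\in\mf{gl}(V)$ act by $0$ on $U$, by $a_j$ on $W$, and by the projection onto the $t_j$-axis on $\mb R^{k-1}$. The $A_j$ span an abelian Lie algebra $\mf a$ which normalizes $\mf b$. We take $\g=\mf a\ltimes\mf b$.

The $\partial_{t_j}$-components show that no relation involves $\mf a$. Hence $K=S\otimes_RJ$. Consider the complex $(C,\delta)$ with
\[
C_{-1}=R\otimes W,\quad C_0=R\otimes\mf b,\quad C_1=P_2\oplus\dots\oplus P_k\oplus P'_2,\quad C_i=P'_{i+1}\quad(i\ge2),
\]
whose differentials are $\sigma$, the map $\mathrm{id}\oplus\partial'$ onto $J\subseteq C_0$, and $\partial'$. By (F1), $E_0=\g\times V$ and $\Gamma(E_i)=C^\infty(V)\otimes_RC_i$ for $i\ge1$ form a geometric resolution of $\mc F_\g$. It is minimal at the origin.

\subsubsection{The $L_\infty$-algebroid structure}
Let $\tilde a_j$ act as $a_j$ on $C_{-1}$ and $C_0$, as $\partial$ on the summand $P_j\subseteq C_1$ if $j\ge3$, and as zero elsewhere. Let $\alpha_2,\dots,\alpha_k$ be the coordinates of degree $1$ on $\mf a$. With the Koszul sign rule, set
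\[
\mb D=\delta+\sum_{j=2}^k\alpha_j\tilde a_j+\sum_{j=2}^k(-1)^j\alpha_2\cdots\alpha_j\,\psi_j.
\]
Then $\mb D^2=0$. Indeed, the terms linear in the $\alpha_j$ cancel because $\tilde a_2+\psi_2$ and $\tilde a_3,\dots,\tilde a_k$ commute with $\delta$. The products $\tilde a_i\tilde a_j$ vanish. The remaining components map $P_j$ to $P'_{j-1}$, for $j\geq3$, and equal $\alpha_2\cdots\alpha_j(\psi_{j-1}\partial-\partial'\psi_j)=0$.

Let $\mathbf c$ be the tautological element of $C$, whose coordinates on $C_i$ have degree $i+1$. Its coordinates on $C_{-1}$ are those of $W$. The formulas
\[
Qz_i=Q\alpha_j=0,\qquad Qt_j=-\alpha_jt_j,\qquad Q\mathbf c=-\mb D\mathbf c
\]
define a homological vector field. Up to signs of the coordinates, its anchor and differential are those of the resolution above. So it makes $E$ a universal $L_\infty$-algebroid of $\mc F_\g$.

\begin{prop}\label{prop:arity}
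In every universal $L_\infty$-algebroid $E'$ of this foliation which is minimal at the origin, $\ell_k$ is non-zero at the origin.
\end{prop}
\begin{proof}
The subspace $\mf h=\mf a\oplus\bigoplus_{i\ge1}E_i|_0$ is an $L_\infty$-subalgebra of the fiber of $E$. On $C_{\ge1}$, the only term of $\mb D$ which is non-zero at the origin is the one containing $\psi_k$. So on $\mf h$ we have $\ell_j=0$ for $j<k$, while
\[
\ell_k(A_2,\dots,A_k,e_{\{1,\dots,k\}})=\pm e'_{\{1,\dots,k\}}\neq0.
\]
By (F2) and minimality, there is an $L_\infty$-morphism $(f_j)_{j\ge1}$ from the fiber of $E$ to that of $E'$ with $f_1$ bijective. For $j\ge2$ the map $f_j$ takes values in positive degrees, so the morphism restricts to one from $\mf h$ to the subalgebra $f_1(\mf h)$. By induction on $j$, the morphism equations give $\ell'_j=0$ on $f_1(\mf h)$ for $j<k$. The equation of arity $k$ then reads $\ell'_k\circ f_1^{\otimes k}=f_1\circ\ell_k$ on $\mf h$, so $\ell'_k\ne0$.
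\end{proof}

\appendix
\section{An obstructed solution of the odd Monge--Amp\`ere equation}\label{app}
We prove Lemma \ref{lem:MA}, with the notation of section \ref{sec:su} but without the summation convention. The elements $e_{ij}=a_ib_j$ commute and satisfy $e_{ij}e_{kl}=-e_{il}e_{kj}$. For $i\ne k$ and $j\ne l$, the non-zero entries of $M=M(e_{ij}e_{kl})$ are
\[
M_{ij}=e_{kl},\qquad M_{kl}=e_{ij},\qquad M_{il}=-e_{kj},\qquad M_{kj}=-e_{il}.
\]
Put $\nu_i=e_{ii}$ and $s=t_1a_6\cdots a_n$, which has degree $2$. Let
\[
\alpha=e_{13}e_{24},\qquad\beta=e_{31}e_{42},\qquad\gamma=e_{34}e_{51},\qquad\phi_1=s\alpha+t_2\beta+t_3\gamma.
\]
Then $\Delta\phi_1=0$. For $\phi=\phi_1+\phi_2+\phi_3$, with $\phi_j$ of order $j$ in $t_1,t_2,t_3$, the remaining equations are
\begin{align}
\Delta\phi_2&=\tfrac12\Tr M(\phi_1)^2,\label{eq:two}\\
\Delta\phi_3&=\Tr M(\phi_1)M(\phi_2)-\tfrac13\Tr M(\phi_1)^3.\label{eq:three}
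\end{align}
We show that \eqref{eq:two} can be solved, but not both equations together.

\emph{Weights.} Give $a_i$ and $b_i$ the weights $\varepsilon_i$ and $-\varepsilon_i$ in $\mb Z^n$. Give the $t_j$ the weights for which $\phi_1$ has weight zero. The system is affine in $(\phi_2,\phi_3)$ and preserves weights, so it suffices to consider solutions of weight zero.

The weight of a monomial in the $a_i,b_i$ has entries in $\{0,\pm1\}$. The coefficients of $t_1t_3$ and $t_2t_3$, in $\phi_2$ and in \eqref{eq:two}, would have a weight with an entry $-2$, so they vanish. The coefficient of $t_1t_2t_3$ in $\phi_3$ has $n+3$ factors and weight $(-1,0,1,-1,1,\dots,1)$. A monomial of this weight has at most $n+1$ factors, so $\phi_3=0$. Finally $\phi_2=st_2\psi$, where $\psi$ is a cubic form in $\nu_1,\dots,\nu_5$.

As $b_6,\dots,b_n$ do not occur, the traces involve only the upper left $5\times5$ blocks, in which $s$ is an even constant.

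\emph{The second order.} Equation \eqref{eq:two} becomes
\[
\Delta\psi=\Tr M(\alpha)M(\beta)=e_{24}e_{42}+e_{13}e_{31}+e_{23}e_{32}+e_{14}e_{41}=-(\nu_1+\nu_2)(\nu_3+\nu_4).
\]
On $\mb C[\nu_1,\dots,\nu_5]/(\nu_i^2)\cong(\mb C^2)^{\otimes5}$, the map $\Delta$ is the lowering operator of $\mf{sl}_2$. So it is a bijection from cubic to quadratic forms. The unique solution is
\[
\psi=(\nu_1\nu_2+\nu_3\nu_4)\nu_5-\tfrac13\sum_{1\le i<j<l\le5}\nu_i\nu_j\nu_l.
\]
Thus $\phi_1+st_2\psi$ is a solution over $\overline T$.

\emph{The third order.} Let $\psi_{ijl}$ be the coefficient of $\nu_i\nu_j\nu_l$ in $\psi$. For $i\ne j$ we have $M(\psi)_{ji}=-e_{ij}\sum_{l\neq i,j}\psi_{ijl}\nu_l$. The entry $M(\gamma)_{ij}$ is non-zero only for $i\in\{3,5\}$ and $j\in\{1,4\}$, and then $M(\gamma)_{ij}e_{ij}=\gamma$. Since $\gamma\nu_l=0$ for $l=1,3,4,5$,
\[
\Tr M(\gamma)M(\psi)=-(\psi_{123}+\psi_{234}+\psi_{125}+\psi_{245})\,\gamma\nu_2=\tfrac13\gamma\nu_2.
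\]
The matrix $M(\alpha)M(\beta)$ is supported on $\{1,2\}\times\{1,2\}$, so $\Tr M(\alpha)M(\beta)M(\gamma)=0$. The matrix $M(\beta)M(\alpha)$ is supported on $\{3,4\}\times\{3,4\}$, so
\[
\Tr M(\beta)M(\alpha)M(\gamma)=\big(M(\beta)M(\alpha)\big)_{43}\,M(\gamma)_{34}=(-e_{32}e_{24}-e_{31}e_{14})\,e_{51}=\gamma\nu_2.
\]
The right-hand side of \eqref{eq:three} is therefore $(\frac13-1)\,st_2t_3\,\gamma\nu_2\ne0$, while the left-hand side is zero. This proves the lemma.\qed

\end{document}
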